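\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title[Rigid germs of finite morphisms and their branch curves]{Rigid germs of finite morphisms of smooth surfaces and their branch curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all singularity types of branch curves of rigid germs of finite morphisms of smooth surfaces. They are the $ADE$ types and five further infinite series. More generally, we count the equivalence classes in every deformation class of germs. We also prove that every plane curve germ is the branch curve of a germ of finite morphism of smooth surfaces, and that every rigid germ can be given by two polynomials with algebraic coefficients.
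\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
We begin with the terminology, which follows \cite{K1} and \cite{K2}.

Let $(V,o)$ be the germ of $\mathbb C^2$ at the origin, with coordinates $u,v$. Curve germs $B\subset (V,o)$ are always reduced. Two of them are {\it isomorphic} if an automorphism of $(V,o)$ carries one to the other. We write $\Gamma(B)$ for the weighted dual graph of the total transform of $B$ in its minimal embedded resolution; the branches of $B$ are among its vertices.

A {\it strong equisingular deformation} is a family of curve germs $\mathcal B\subset V\times\overline{\mathbb D}$ over a closed disk, whose fibres $B_\tau$ are smooth outside $o$ and admit a simultaneous embedded resolution by blowups of sections. Curve germs joined by a chain of such families have the same {\it singularity type}. This happens exactly when their weighted graphs are isomorphic (\cite{Z}, \cite{W}; see \cite[Proposition 1]{K2}).

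A {\it germ of cover} is a finite holomorphic map $F:(U,o')\to(V,o)$ of degree at least two, where $(U,o')$ is a germ of smooth surface. Its critical values form its {\it branch curve}. Two germs of covers are {\it equivalent} if they differ by coordinate changes in the source and in the target. A {\it strong deformation} of germs of covers $F_\tau$ is a finite map $\mathcal F:\mathcal U\to V\times\overline{\mathbb D}$ such that $\mathcal U$ is smooth over the disk, there is a single point over each $(o,\tau)$, and the branch surface is a strong equisingular deformation. Germs joined by a chain of strong deformations are {\it deformation equivalent}.

\begin{df}
Let $N(F)$ be the number of equivalence classes of germs deformation equivalent to $F$. Let $N(B)$ be the number of isomorphism classes of curve germs having the singularity type of $B$. The germ $F$ is {\rm rigid} if $N(F)=1$.
\end{df}

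Kulikov proved that $F$ is rigid if its branch curve has an $ADE$ singularity type \cite[Theorem 1]{K2}. In Sections 1 and 2 we compute $N(F)$ for every germ of cover. The answer involves the singularity types listed in Tables 1 and 2, named as in Arnold's classification. Each row stands for the type of the curve germ $h_0+M=0$.

\begin{table}[ht]
\caption{}
$\begin{array}{l|l|l|l}
\text{type} & h_0 & M & \\ \hline
J_{k,p} & u^3+u^2v^k & v^{3k+p} & k\geq 2,\ p\geq 1\\
Z_{k-1,p} & v(u^3+u^2v^k) & v^{3k+p+1} & k\geq 2,\ p\geq 1\\
T_{2,p,q} & u^p+u^2v^2 & v^q & 4\leq p\leq q,\ q\geq 5\\
W_{1,p} & u^4+u^2v^3 & v^{6+p} & p\geq 1\\
W^{\#}_{1,2p-1} & (u^2+v^3)^2 & uv^{4+p} & p\geq 1\\
W^{\#}_{1,2p} & (u^2+v^3)^2 & u^2v^{3+p} & p\geq 1
\end{array}$
\end{table}

\begin{table}[ht]
\caption{}
$\begin{array}{l|l|l|c|l}
\text{type} & h_0 & M & m & \\ \hline
E_{6k} & u^3+v^{3k+1} & uv^{2k+1} & k-1 & k\geq 2\\
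E_{6k+1} & u^3+uv^{2k+1} & v^{3k+2} & k-1 & k\geq 2\\
E_{6k+2} & u^3+v^{3k+2} & uv^{2k+2} & k-1 & k\geq 2\\
Z_{6k+5} & v(u^3+v^{3k+1}) & uv^{2k+2} & k & k\geq 1\\
Z_{6k+6} & v(u^3+uv^{2k+1}) & v^{3k+3} & k & k\geq 1\\
Z_{6k+7} & v(u^3+v^{3k+2}) & uv^{2k+3} & k & k\geq 1\\
W_{12} & u^4+v^5 & u^2v^3 & 1 & \\
W_{13} & u^4+uv^4 & v^6 & 1 & \\
W_{17} & u^4+uv^5 & v^7 & 2 & \\
W_{18} & u^4+v^7 & u^2v^4 & 2 &
\end{array}$
\end{table}

\begin{thm}\label{main1}
Let $F$ be a germ of cover with branch curve $B$.
\begin{itemize}
\item[(i)] $F$ is rigid if and only if $B$ has an $ADE$ type or a type from Table 1.
\item[(ii)] If $B$ has a type from Table 2, then $N(F)=m+1$.
\item[(iii)] In all other cases $N(F)$ is the cardinality of the continuum.
\end{itemize}
\end{thm}

For example, the germ $u=z^2+w^3$, $v=w^2+z^3$ is branched in the curve $(u^2-v^3)(v^2-u^3)=0$ of type $T_{2,5,5}$, so it is rigid. The germ $u=z$, $v=zw^2+w^5$ has a branch curve of type $W_{17}$, so $N(F)=3$. This agrees with Rieger's list of germs of small codimension \cite{Ri}.

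Section 1 concerns curves only. Germs with $N(B)=1$ are called {\it taut}, as in Laufer's work on surface singularities \cite{La}, where the cohomology of the tangent sheaf is used for the same purpose as here. As far as we know, taut plane curve germs were first classified by Th.~Gawlick, whose work we were unable to consult. We claim no novelty for the statements of Section 1, and we derive them from Arnold's normal forms. The passage to covers in Section 2 requires control of the way a deformation can permute the covers branched in one and the same curve.

Since $U$ is required to be smooth, it is not clear that the types in the tables occur as branch curves at all. For the $ADE$ types, existence is deduced in \cite{K2} from the dualizing covers of \cite{K0}. We settle this question for all curve germs.

The construction also extends the connection with Belyi functions found in \cite{K2}. Let $F$ be rigid, and let $X\to V$ be the minimal resolution of its branch curve $B$. Let $E\subset X$ be a curve of valency three in $\Gamma(B)$, and let $C$ be the normalization of a component of its preimage in the normal cover of $X$ induced by $F$. The curve $C$ is rational, because it is contracted to the smooth point $o'$, and $C\to E$ has at most three critical values. Thus $C\to E$ is a rational Belyi function. Denote by $\beta(F)$ the collection of all these functions, taken up to isomorphism. For $ADE$ types other than $A_0$ and $A_1$ it consists of the single function studied in \cite{K2} and \cite{K3}. Section 3 contains the proof of the next result.

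\begin{thm}\label{main2}
{\rm (i)} Every curve germ $B\subset(V,o)$ is the branch curve of germs of covers of arbitrarily large degree.

{\rm (ii)} Let $B$ have a type from Table 1 or an $ADE$ type other than $A_0$, $A_1$. Then there are a rational Belyi function $\varphi$ and an integer $c$ with the following property. For every non-constant rational function $f$ with critical values in $\{0,1,\infty\}$, there is a rigid germ $F$ with branch curve $B$ such that $\deg F=c(\deg f)^2$ and $\varphi\circ f\in\beta(F)$.
\end{thm}

\begin{cor}
The singularity types of branch curves of rigid germs of covers are exactly the $ADE$ types and the types of Table 1. Each of them occurs for infinitely many non-equivalent rigid germs.
\end{cor}

For $ADE$ types the fibres of $\beta$ are described in \cite{K3}. We do not give such a description for the types of Table 1.

By \cite[Theorem 3]{K2}, a germ branched in an $ADE$ curve can be given by rational functions over $\overline{\mathbb Q}$. Polynomial forms for the type $D_4$ and for some other families are found in \cite{K3}. In Section 4 we obtain polynomials for all germs.

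\begin{thm}\label{main3}
Let $\Bbbk\subset\mathbb C$ be an algebraically closed field. A germ of cover is equivalent to a germ
$$u=P_1(z,w),\qquad v=P_2(z,w),\qquad P_1,P_2\in\Bbbk[z,w],$$
if and only if its branch curve is isomorphic to a curve germ given by a polynomial over $\Bbbk$. In particular, every germ of cover is equivalent to a polynomial one, and every rigid germ is equivalent to a polynomial one with coefficients in $\overline{\mathbb Q}$.
\end{thm}

For comparison, a theorem of Bochnak and Kucharz \cite{BK} (see also \cite{PR}) makes a finite collection of algebraic function germs polynomial after a coordinate change and multiplication by units. Here no units are allowed, since they can change the branch curve.

\section{Isomorphism classes of curve germs}
Consider the following conditions on the singularity type of $B$:
\begin{itemize}
\item[$(\mathrm a)$] at every centre of the minimal resolution of $B$, including $o$, the reduced total transform of $B$ has multiplicity at most four;
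\item[$(\mathrm b)$] every vertex of $\Gamma(B)$ has valency at most three.
\end{itemize}

\begin{prop}\label{obstr}
If $N(B)$ is less than the cardinality of the continuum, then $B$ satisfies $(\mathrm a)$ and $(\mathrm b)$.
\end{prop}

\proof We may assume that $B$ is singular. Let $l$ be its multiplicity. Continue the minimal resolution by blowing up, $l$ times in succession for each branch, the point where the proper transform of that branch meets the exceptional divisor. Let $x_1=o,x_2,\dots,x_r$ be the centres of this {\it extended resolution}.

Call a sequence of successive centres $y_1=o,y_2,\dots,y_i$, $i\leq r$, {\it admissible} if, for all $j<k\leq i$, the point $y_k$ lies on the proper transform of the $j$-th exceptional curve exactly when $x_k$ does. Any admissible sequence can be continued to one of length $r$. Having done so, take smooth transversal germs at general points of the exceptional curves corresponding to those met by the branches of $B$, and blow down. We get a curve germ with graph $\Gamma(B)$ whose extended resolution has centres $y_1,\dots,y_r$.

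Let $Y_i\to V$ be the surface obtained by blowing up $y_1,\dots,y_i$, and let $\Theta_i$ be the sheaf of vector fields on $Y_i$ tangent to all exceptional curves. Cohomology is taken over the germ $(V,o)$. The fibres over $V$ have dimension at most one, so $H^2$ vanishes on coherent sheaves and $H^1$ is right exact.

{\bf Step 1.} {\it There is an admissible sequence with $H^1(Y_r,\Theta_r)=0$.}

Consider one blowup $\sigma:Y_{i+1}\to Y_i$. The sheaf $\sigma_*\Theta_{i+1}$ consists of the fields in $\Theta_i$ whose value at $y_{i+1}$ is the zero tangent vector. Choose coordinates $s,t$ at $y_{i+1}$ in which the exceptional divisor is empty, or is $s=0$, or is $st=0$. In the two charts of $\sigma$ one sees that $\Theta_{i+1}$ is generated by the lifts of those of the fields $s\partial_s$, $t\partial_t$, $s\partial_t$, $t\partial_s$ which lie in $\Theta_i$. Since $R^1\sigma_*\mathcal O=0$, it follows that $R^1\sigma_*\Theta_{i+1}=0$, and therefore
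$$H^1(Y_{i+1},\Theta_{i+1})=H^1(Y_i,\sigma_*\Theta_{i+1}).$$
In particular, $H^1(Y_1,\Theta_1)=0$.

Suppose that $y_1,\dots,y_i$ have been chosen with $H^1(Y_i,\Theta_i)=0$. If the next centre has to be the intersection of two exceptional curves, then $\sigma_*\Theta_{i+1}=\Theta_i$ and we are done. Otherwise it may be any point of a certain exceptional curve $C$ not lying on the others, and we have an exact sequence
$$0\to\sigma_*\Theta_{i+1}\to\Theta_i\to T_{y_{i+1}}C\to 0.$$
So it suffices to find a section of $\Theta_i$ which does not vanish identically on $C$, and to choose $y_{i+1}$ outside its zeros.

Let $G$ be the group of automorphisms of $(V,o)$ which successively fix $y_1,\dots,y_i$. For $k\gg0$, an automorphism with the $k$-jet of the identity lies in $G$ and acts trivially on the exceptional divisor of $Y_i$. Thus $G$ is the preimage of an algebraic group of $k$-jets, which acts algebraically on $C$. If its image in $\operatorname{Aut}C$ is infinite, some element of its Lie algebra acts non-trivially on $C$. Represent this element by a polynomial vector field. Its flow lies in $G$, so it lifts to the required section of $\Theta_i$.

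Suppose that the image is finite. For each admissible choice $y\in C$ of the next centre, construct as above a germ $B_y$ of the type of $B$. Fix $y_0$. An isomorphism $B_y\simeq B_{y_0}$ takes $(y_1,\dots,y_i,y)$ to a sequence of $i+1$ centres over $o$ lying on the successive proper transforms of $B_{y_0}$. There are finitely many such sequences, and two points $y$ leading to the same sequence belong to one $G$-orbit. Hence each isomorphism class contains $B_y$ for only finitely many $y$. This contradicts the assumption on $N(B)$.

{\bf Step 2.} Replace $B$ by a germ of the same type constructed from the sequence of Step 1. Let $X\to V$ be its minimal resolution, $D\subset X$ its reduced total transform, and $\Theta=T_X(-\log D)$. Let $\mathcal T$ be the direct image of $\Theta_r$ on $X$. By the Leray spectral sequence, $H^1(X,\mathcal T)=0$.

Away from the proper transform $B'$ of $B$ we have $\mathcal T=\Theta$. At a point where $B'=\{t=0\}$ meets the exceptional divisor $\{s=0\}$, the last of the $l$ additional blowups has a chart with coordinates $s$ and $t/s^l$. Hence, near this point,
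$$\Theta=\langle s\partial_s,\ t\partial_t\rangle,\qquad \mathcal T=\langle s\partial_s,\ t\partial_t,\ s^l\partial_t\rangle .$$
Let $Z$ be an effective exceptional divisor whose multiplicities along the curves meeting $B'$ are at most $l$. In an expression $a_1s\partial_s+(a_2t+a_3s^l)\partial_t$, the function $a_2$ is determined modulo $s^l$. So the restriction map $\Theta\to\Theta|_Z$ extends to a surjection $\mathcal T\to\Theta|_Z$ sending $s^l\partial_t$ to zero. We conclude that
\begin{equation}\label{van}
H^1(Z,\Theta|_Z)=0.
\end{equation}

First let $Z$ be an exceptional curve of valency $k$. Then $\Theta|_Z$ surjects onto the sheaf of vector fields on $Z$ vanishing at $k$ points, which is $\mathcal O_{\mathbb P^1}(2-k)$. So (\ref{van}) gives $k\leq3$.

Next consider a centre of the minimal resolution at which the reduced total transform has multiplicity $\nu$. Let $Z$ be the total transform on $X$ of the curve obtained by blowing up this centre. The multiplicity of $Z$ along the curve met by a branch $B'_j$ is $Z\cdot B'_j$. This is the multiplicity at the centre of the proper transform of that branch, so it is at most $l$. The projection formula gives $Z^2=K_X\cdot Z=-1$ and $D\cdot Z=\nu-1$. Thus $\chi(\mathcal O_Z)=1$, and by the Riemann--Roch theorem
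$$\chi(\Theta|_Z)=-(K_X+D)\cdot Z+2\chi(\mathcal O_Z)=4-\nu.$$
By (\ref{van}), this number is non-negative. \qed\\

We need the following part of Arnold's classification.

\begin{prop}\label{arnold} {\rm (\cite{Ar}, \cite[\S\S 12, 15, 16]{AGV})}
Let $B$ have multiplicity at most four, and suppose that there are no coordinates in which its equation lies in the ideal $(u,v^2)^4$. Then one of the following holds.
\begin{itemize}
\item[(1)] $B$ has an $ADE$ type. Such a type contains one isomorphism class.
\item[(2)] $B$ has one of the types $J_{k,0}$, $Z_{k-1,0}$ $(k\geq2)$, $X_{1,0}$, $W_{1,0}$, that is, the type of $u^3+v^{3k}$, $v(u^3+v^{3k})$, $u^4+v^4$, or $u^4+v^6$.
\item[(3)] $B$ is isomorphic to $h_0+a(v)M=0$ for a row of Table 1, where $a$ is a polynomial with $a(0)\neq0$.
\item[(4)] $B$ is isomorphic to $h_0+a(v)M=0$ for a row of Table 2, where $a$ is a polynomial, possibly zero, of degree less than $m$.
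\end{itemize}
In {\rm (3)} and {\rm (4)}, each row with fixed indices makes up exactly one singularity type. In {\rm (4)}, the monomials $M,vM,\dots,v^{m-1}M$ form a basis of the part of the Milnor algebra of $h_0$ whose weighted degree exceeds that of $h_0$.
\end{prop}

\begin{prop}\label{curves}
We have $N(B)=1$ for the $ADE$ types and the types of Table 1, and $N(B)=m+1$ for the types of Table 2. For all other types $N(B)$ is the cardinality of the continuum.
\end{prop}

\proof If $B$ has multiplicity four and its equation lies in $(u,v^2)^4$, then after one blowup its reduced total transform has a point of multiplicity five. The graphs of the types in Proposition \ref{arnold}(2) have a vertex of valency four. So the last assertion follows from Propositions \ref{obstr} and \ref{arnold}.

In each row of the tables, $h_0$ is quasi-homogeneous of some degree $d$ for positive integer weights $d_1,d_2$ of $u,v$, and $M$ has larger degree. Let $a(v)=v^j\epsilon(v)$ with $\epsilon(0)\neq0$, and let $d'>d$ be the degree of $v^jM$. Choose a unit $\lambda(v)$ with $\lambda^{d'-d}=\epsilon$. The coordinate change $(u,v)\mapsto(\lambda^{d_1}u,\lambda^{d_2}v)$ transforms $h_0+v^jM$ into $\lambda^d(h_0+a(v)M)$. Hence a germ of a type from Table 1 is isomorphic to $h_0+M=0$. A germ of a type from Table 2 is isomorphic to one of the $m+1$ germs
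$$h_0=0,\qquad h_0+v^jM=0\quad(0\leq j<m).$$

It remains to distinguish these. Let $h=h_0+v^jM$, and let $Q_h$ be its Milnor algebra with the filtration by weighted degree. The partial derivatives of $h_0$ form a regular sequence, so the associated graded algebra is $Q_{h_0}$. By Euler's identity, $h=(1-d'/d)v^jM$ in $Q_h$. Thus the ideal $hQ_h$ contains the independent elements $v^jM,\dots,v^{m-1}M$. It lies in the part of filtration at least $d'$, which has dimension $m-j$. So the difference of the Milnor and Tjurina numbers of $h$ is $\dim hQ_h=m-j$. For $h_0$ this difference is zero. Both numbers are invariants of the curve germ. \qed

\begin{rem}
{\rm The graphs of the types in Table 1 have two vertices of valency three, and those in Table 2 have one. So Theorem \ref{main1} has the following consequence, stated without tables. The number $N(F)$ is finite if and only if $B$ satisfies $(\mathrm a)$ and $(\mathrm b)$. If these hold and $B$ is not of $ADE$ type, then $F$ is rigid if and only if $\Gamma(B)$ has two vertices of valency three.}
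\end{rem}

\section{Proof of Theorem \ref{main1}}
We use two known facts. The first is the Grauert--Remmert theorem \cite{GR}: a finite unramified cover of $V\setminus B$ extends uniquely to a finite cover of $V$ by a normal surface. The second is due to Kulikov \cite[Subsection 1.5]{K1}: a strong equisingular deformation of the branch curve of a germ of cover is the branch surface of a strong deformation of that germ.

By the second fact, every curve germ of the type of $B$ is the branch curve of a germ deformation equivalent to $F$. Equivalent germs have isomorphic branch curves, so
\begin{equation}\label{ineq}
N(F)\geq N(B).
\end{equation}
We now prove the opposite inequality when $N(B)$ is finite.

\begin{claim}\label{taut}
If $N(B)=1$, then $F$ is rigid.
\end{claim}

\proof It is enough to show that, in a strong deformation $F_\tau$ with pairwise isomorphic branch curves $B_\tau$, the equivalence class of $F_\tau$ is locally constant. Let $h(u,v,\tau)=0$ be a reduced equation of the branch surface $\mathcal B$, and put
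$$I=(h)+(u,v)\cdot(\partial_uh,\partial_vh).$$
The sheaf $\mathcal O/I$ is supported on $\{o\}\times\overline{\mathbb D}$, so it can be regarded as a coherent sheaf on the disk. Its fibres have constant dimension, because the $B_\tau$ are isomorphic. Hence it is locally free.

For each $k$, the $k$-jets of the functions $h(\cdot,\cdot,\tau)$ lie in one orbit of the algebraic group of jets of coordinate changes and multiplications by units. The tangent space to this orbit at the jet of $h(\cdot,\cdot,\tau)$ is the image of $I$. Taking $k$ large, we see that $\partial_\tau h$ vanishes in every fibre of $\mathcal O/I$. Therefore $\partial_\tau h\in I$.

So near each point $(o,\tau_0)$ there is a vector field $\partial_\tau+a_1\partial_u+a_2\partial_v$, with $a_1,a_2\in(u,v)$, which is tangent to $\mathcal B$. Its flow preserves the section $u=v=0$ and identifies $\mathcal B$ locally with the product of $B_{\tau_0}$ and a disk. After this identification, the unramified covers of $V\setminus B_{\tau_0}$ given by the $F_\tau$ are isomorphic, by homotopy invariance. As in \cite{K2}, the Grauert--Remmert theorem shows that the germs $F_\tau$ are equivalent. \qed

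\begin{claim}\label{pseudo}
Let $F_1$ and $F_2$ be deformation equivalent germs of covers whose branch curves are isomorphic and have a type from Table 2. Then $F_1$ and $F_2$ are equivalent.
\end{claim}

\proof Each $h_0$ in Table 2 has the form $u^av^b(u^p+v^q)$, where $a,b\in\{0,1\}$ and $p,q\geq2$ are coprime. So for $B$ of such a type, $\Gamma(B)$ consists of three chains attached to the last exceptional curve. At the centre $x$ of the last blowup, the reduced total transform of $B$ has three smooth, pairwise transversal branches. They have a canonical order: first the two exceptional curves, in their order of appearance, and then the proper transform of $B$.

Choose coordinates $s,t$ at $x$ in which these branches are $s=0$, $t=0$, $s=t$, in this order. To do so, take equations $s,t$ of the first two branches, write the third as $\epsilon_1s=\epsilon_2t$ with units $\epsilon_i$, and absorb the units. If $F$ has branch curve $B$, restrict the corresponding unramified cover of $V\setminus B$ to a small neighbourhood of $x$. We obtain an unramified cover $\rho(F)$ of the local complement of the curve $st(s-t)=0$.

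The isomorphism class of $\rho(F)$ does not depend on the coordinates. Indeed, two choices differ by an automorphism $\chi$ preserving each of the three lines, so the differential of $\chi$ is scalar. The maps $\lambda^{-1}\chi(\lambda s,\lambda t)$, $0\leq\lambda\leq 1$, join $\chi$ to this scalar map, which in turn can be joined to the identity by scalar maps. All these maps preserve the three lines.

In a strong deformation, the point $x$ and the coordinates $s,t$ can locally be chosen holomorphically in $\tau$. Hence the class of $\rho(F_\tau)$ is locally constant. Thus $\rho(F)$ is invariant both under equivalence and under deformation equivalence.

The fundamental group of the local complement at $x$ maps onto $\pi_1(V\setminus B)$. To see this, blow up $x$, so that a neighbourhood of $x$ becomes a tubular neighbourhood of the last exceptional curve. Up to homotopy, $V\setminus B$ is obtained from the local complement at $x$ by successively attaching one piece for each remaining exceptional curve, moving outward along the chains (cf.\ \cite{Mu}). Each piece is a circle bundle over a disk or an annulus. It is attached along one boundary torus, whose fundamental group maps onto that of the piece. Surjectivity now follows from van Kampen's theorem.

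After a coordinate change we may assume that $F_1$ and $F_2$ have the same branch curve $B$. Since $\rho(F_1)\simeq\rho(F_2)$, the surjectivity shows that their monodromies on $\pi_1(V\setminus B)$ are conjugate. By the Grauert--Remmert theorem, $F_1$ and $F_2$ are equivalent. \qed\\

Theorem \ref{main1} follows from Proposition \ref{curves}, inequality (\ref{ineq}), and Claims \ref{taut} and \ref{pseudo}, since the set of all pairs of power series has the cardinality of the continuum.

\section{Proof of Theorem \ref{main2}}
We first construct a homogeneous cover branched in a quasi-homogeneous degeneration of $B$. On the links it is a branched covering $S^3\to S^3$. We then move its branch set onto the link of $B$ without changing the covering manifold. Modifications with this last property are a classical tool in three-dimensional topology; see, for example, \cite{Mo}.

For the types $A_0$ and $A_1$ we can take the maps $(z,w^n)$ and $(z^n,w^n)$. Let $B=B_1\cup\dots\cup B_r$ have any other type. Choose coordinates and coprime positive integers $p,q$ as follows.
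\begin{itemize}
\item[(1)] If $B$ has a singular branch, use its first characteristic exponent to write it as $u=t^{q\kappa}+\dots$, $v=t^{p\kappa}$, with $p,q\geq2$.
\item[(2)] If all branches are smooth and two of them are tangent, write these two as $u=0$ and $u=v^q$, $q\geq2$, and put $p=1$.
\item[(3)] Otherwise $B$ has three smooth, pairwise transversal branches. Write them as $u=0$, $v=0$, $u=v$, and put $p=q=1$.
\end{itemize}
Let $\mathbb C^*$ act on the target by $\lambda\cdot(u,v)=(\lambda^qu,\lambda^pv)$, and let $S$ be the unit sphere.

Let $\gamma_i(t)=(u_i(t),v_i(t))$ be a primitive parametrization of $B_i$, and put $\kappa_i=\min(\ord u_i/q,\ \ord v_i/p)$. As $\varepsilon\to+0$, the maps $\varepsilon^{-1}\cdot\gamma_i(\varepsilon^{1/\kappa_i}t)$ converge locally uniformly, with their derivatives, to a non-constant monomial map. Its image $B_i^0$ is the closure of an orbit. Put $B^0=\bigcup B_i^0$. In all three cases $B^0$ contains the curve $u^p=v^q$.

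Choose small disjoint $S^1$-invariant tubular neighbourhoods $T_K\subset S$ of the circles $K$ which make up $B^0\cap S$. They are disk bundles $T_K\to K$. By the convergence just described, for all small $\varepsilon$ the curve $\varepsilon^{-1}\cdot B_i$ meets $S$ transversally in a knot $L_i$ with the following property:
\begin{equation}\label{braid}
\begin{array}{l}
L_i\text{ lies inside }T_K\text{ for }K=B_i^0\cap S,\text{ and the projection}\\
L_i\to K\text{ is an unramified cover of some degree }n_i.
\end{array}
\end{equation}
Replace $B$ by the isomorphic germ $\varepsilon^{-1}\cdot B$. Then the pair formed by the unit ball and $B$ is homeomorphic to the cone over $(S,L)$, where $L=\bigcup L_i$.

\begin{claim}\label{first}
There are coprime forms $g_1(z,w)$, $g_2(z,w)$ of degrees $q$, $p$ such that the finite map $F_1=(g_1,g_2)$ is unramified outside the preimage of the curve $u^p=v^q$, and $F_1^{-1}(B^0)$ consists of at least three lines.
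\end{claim}

\proof Place $q$ black vertices in order on a line in the plane, and $p$ white vertices in order on a parallel line. For $i=1,\dots,pq$, join the black vertex $\lceil i/p\rceil$ to the white vertex $\lceil i/q\rceil$. The edges can be drawn without crossings. The graph is connected, because the edges $i$ and $i+1$ have a common vertex unless $pq$ divides $i$. Its black vertices have valency $p$ and its white vertices have valency $q$.

By Riemann's existence theorem, this plane graph defines a rational function $\varphi_1$ of degree $pq$ with $q$ zeros of order $p$, with $p$ poles of order $q$, and with no critical values outside $\{0,1,\infty\}$. Write $\varphi_1=g_1^p/g_2^q$, where the forms $g_i$ are coprime and have no multiple factors. Contracting $dg_1\wedge dg_2$ with the Euler field, we find that the Jacobian $J$ of $F_1$ satisfies
$$J\,(z\,dw-w\,dz)=qg_1\,dg_2-pg_2\,dg_1=-g_1g_2\,d\log\varphi_1.$$
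The middle form does not vanish on the lines $g_1g_2=0$ away from the origin. So $J$ can vanish only on the lines where $\varphi_1=1$.

Since $F_1(\lambda z,\lambda w)=\lambda\cdot F_1(z,w)$, the preimage of each component of $B^0$ is a non-empty finite union of lines. By the Hurwitz formula, there are $(p-1)(q-1)+1$ lines over $u^p=v^q$. In case (1) this number is at least three. In case (2) there are $q\geq2$ more lines over $u=0$. In case (3) the curve $B^0$ has at least three components. \qed\\

Let $\Lambda=\{\lambda_1,\dots,\lambda_k\}\subset\mathbb P^1$, $k\geq3$, be the set of lines in $F_1^{-1}(B^0)$.

\begin{claim}\label{second}
There is a rational function $g$, of degree divisible by all the $n_i$, whose critical values lie in $\Lambda$ and which has at least $r$ critical points over each point of $\Lambda$.
\end{claim}

\proof Take a tower of $k$ double covers $\mathbb P^1\to\mathbb P^1$, where the $j$-th cover is branched at two points lying over $\Lambda$, one of them over $\lambda_j$. The composite $g'$ has its critical values in $\Lambda$ and has a critical point $c_j$ over each $\lambda_j$. By the Hurwitz formula, $(g')^{-1}(\Lambda)$ has $(k-2)2^k+2\geq k+2$ points. Choose two of them different from all $c_j$. Let $g''$ be the cyclic cover branched at these two points, of a degree $n\geq r$ divisible by all the $n_i$. Each $c_j$ has $n$ preimages under $g''$, so we can take $g=g'\circ g''$. \qed\\

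Choose the coordinate on the source of $g$ so that $0,1,\infty\in g^{-1}(\Lambda)$. Let $f$ be any non-constant rational function with critical values in $\{0,1,\infty\}$. Then $g\circ f$ also has the properties stated in Claim \ref{second}. Put $e=\deg g\cdot\deg f$, and lift $g\circ f$ to a map $G:\mathbb C^2\to\mathbb C^2$ given by coprime forms of degree $e$. The ramification lines of $G$ correspond to the critical points of $g\circ f$. So the map $F_0=F_1\circ G$ has degree $pqe^2$, is branched exactly in $B^0$, and has at least $r$ ramification lines over each component of $B^0$. Moreover,
\begin{equation}\label{equiv}
F_0(\lambda z,\lambda w)=\lambda^e\cdot F_0(z,w).
\end{equation}

By (\ref{equiv}), the set $\widetilde S=F_0^{-1}(S)$ meets each real ray from the origin exactly once, so it is a three-sphere. The map $F_0:\widetilde S\to S$ is a branched covering, ramified along the circles $\widetilde K$ cut out by the ramification lines. Again by (\ref{equiv}), the degree of each map $\widetilde K\to K=F_0(\widetilde K)$ is divisible by $e$. Assign to every ramification circle $\widetilde K$ one of the knots $L_i\subset T_K$, in such a way that every knot is used. This is possible because there are at least $r$ such circles over each $K$.

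Fix $\widetilde K$ and its knot $L_i$. Let $\widetilde T$ be the component of $F_0^{-1}(T_K)$ containing $\widetilde K$. It is a solid torus with core $\widetilde K$. Let $T'\to\widetilde K$ be the pull-back of the disk bundle $T_K\to K$. By the lifting criterion, $F_0|_{\widetilde T}$ factors as
$$\widetilde T\stackrel{\theta}{\longrightarrow}T'\stackrel{\pi}{\longrightarrow}T_K,$$
where $\pi$ is unramified and $\theta$ is a cyclic cover branched along the core of $T'$. Since $n_i$ divides $\deg\pi$, property (\ref{braid}) shows that $\pi^{-1}(L_i)$ is a union of sections of $T'\to\widetilde K$. Any section lying in the interior of a disk bundle is isotopic to the zero section. So there is a diffeomorphism $\psi$ of $T'$, equal to the identity near the boundary, which takes the core to a component of $\pi^{-1}(L_i)$. Replace $F_0$ on $\widetilde T$ by $\pi\circ\psi\circ\theta$.

After doing this for all the ramification circles, we obtain a branched covering
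$$\Phi:\widetilde S\to S$$
of degree $pqe^2$, whose branch set is exactly $L$. Over $S\setminus L$ it is a connected unramified cover, so it defines a connected unramified cover of $V\setminus B$. By the Grauert--Remmert theorem, this extends to a finite map $F:(U,o')\to(V,o)$ from a normal surface germ, with branch curve $B$. A branched covering of $S$ is determined by its restriction to the complement of the branch link. Hence the link of $(U,o')$ is the sphere $\widetilde S$. By Mumford's theorem \cite{Mu}, a normal surface germ with simply connected link is smooth. So $F$ is a germ of cover, and
$$\deg F=pq(\deg g)^2(\deg f)^2.$$
Since $\deg f$ is arbitrary, this proves (i).

Now let $B$ be as in (ii). Then $F$ is rigid by Theorem \ref{main1}. Let $E$ be the exceptional curve of the weighted blowup with weights $(q,p)$; the function $u^p/v^q$ is a coordinate on it. This curve occurs with valency three in the minimal resolution of the branches chosen in (1), (2) or (3). So it occurs in $\Gamma(B)$ with valency at least three, and by Propositions \ref{obstr} and \ref{curves} with valency exactly three.

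Let $S^\circ$ be the complement in $S$ of the coordinate axes and of the solid tori $T_K$. The function $u^p/v^q$ makes $S^\circ$ a circle bundle over a set $E^\circ$, obtained from $E$ by removing finitely many points and small disks. This bundle is the boundary of a tubular neighbourhood of $E^\circ$. Therefore, in the cover of the resolution induced by $F$, the points over a point of $E^\circ$ correspond to the components of the preimage under $\Phi$ of the circle over that point.

Over $S^\circ$ we have $\Phi=F_0$, and these components are the intersections of $\widetilde S$ with complex lines through the origin. So, over $E^\circ$, the induced cover of $E$ is $\varphi_1\circ g\circ f$. Both covers are unramified over the removed disks, except possibly at their centres, so they are isomorphic over all of $E$. Thus (ii) holds with $\varphi=\varphi_1\circ g$ and $c=pq(\deg g)^2$. The case $f=\mathrm{id}$ shows that $\varphi$ is a Belyi function.

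\section{Proof of Theorem \ref{main3}}
Suppose first that $F$ is given by polynomials over $\Bbbk$. Then its branch curve $B$ is a union of branches at $o$ of an algebraic curve over $\Bbbk$. As $\Bbbk$ is algebraically closed, $B$ has a convergent equation with coefficients in $\Bbbk$. A reduced plane curve germ is finitely determined, so a sufficiently long truncation of this equation defines an isomorphic germ.

Conversely, let $B$ be given by $h\in\Bbbk[u,v]$. We first replace $F$ by a morphism of algebraic surfaces.

\begin{claim}\label{alg}
There are an irreducible affine surface $X$ over $\Bbbk$, a smooth point $x_0\in X(\Bbbk)$, and a $\Bbbk$-morphism $(u,v):X\to\mathbb A^2$ whose analytic germ at $x_0$ is equivalent to $F$.
\end{claim}

\proof Let $d=\deg F$, let $\mathbb S_d$ be the symmetric group, and let $j$ be the inclusion of $\{h\neq0\}$ in $\mathbb A^2$. The stalk at $o$ of $R^1j_*\mathbb S_d$ is the same in the \'etale topology over $\Bbbk$, in the \'etale topology over $\mathbb C$, and in the classical topology. This follows from the smooth base change theorem and Artin's comparison theorem for sheaves of finite groups \cite[Expos\'e XVI, \S\S 1 and 4]{SGA}. It means that every $d$-sheeted unramified cover of the local complement of $B$ comes from a finite \'etale cover of $Y\setminus\{h=0\}$, for some connected affine \'etale neighbourhood $(Y,y_0)$ of $o$ over $\Bbbk$.

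Apply this to the cover defined by $F$, and let $X$ be the normalization of $Y$ in the resulting \'etale cover. By uniqueness in the Grauert--Remmert theorem, the germ of $X\to Y$ over $y_0$ is isomorphic to $F$. In particular, there is a single point $x_0$ over $y_0$, it is smooth, and $X$ is irreducible. \qed

\begin{claim}\label{poly}
Let $\delta\neq0$ be a regular function on $X$ over $\Bbbk$ vanishing at $x_0$. There are local coordinates $z,w\in\mathcal O_{X,x_0}$ centred at $x_0$ and polynomials $P_1,P_2$ over $\Bbbk$ such that
$$u\equiv P_1(z,w),\qquad v\equiv P_2(z,w)\pmod{\delta\mathcal O_{X,x_0}}.$$
\end{claim}

\proof Embed $X$ in an affine space with $x_0$ at the origin, and let $s,t$ be general linear forms. Then $s,t$ are local coordinates at $x_0$, the one-dimensional algebra $\Bbbk[X]/(\delta)$ is finite over $\Bbbk[s]$, and $x_0$ is the only common zero of $s,t,\delta$. Put $R=\mathcal O_{X,x_0}/(\delta)$. It follows that $R$ is a finite module over the local ring $\Bbbk[s,t]_{(s,t)}$ and that $R/(s,t)=\Bbbk$. By Nakayama's lemma, $\Bbbk[s,t]_{(s,t)}\to R$ is surjective.

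Let $A$ be the image of $\Bbbk[s,t]$ in $R$. Then $R$ is the localization of $A$ at the origin. Since $A$ embeds in this localization, every irreducible component of the plane curve $\Spec A$ passes through the origin. Hence any element of $A$ which is non-zero at the origin has finitely many zeros on $\Spec A$.

Choose $b\in A$, non-zero at the origin, with $bu,bv\in A$. After a linear change of $s,t$, we may assume that $s$ does not vanish at any zero of $b$. By the Nullstellensatz, there is a polynomial $g(s)$ with $g(0)=1$ and $g(s)\in bA$. Thus
\begin{equation}\label{denom}
g(s)u,\ g(s)v\in A.
\end{equation}
Choose $c\in\Bbbk$ such that $t+c$ does not vanish at any of the finitely many zeros of $g(s)$ on $\Spec A$. Then $a_1(t+c)+a_2g(s)=1$ for some $a_1,a_2\in A$. Put
$$z=s,\qquad w=\frac{t+c}{g(s)}-c.$$
These are local coordinates centred at $x_0$. The image of $\Bbbk[z,w]$ in $R$ contains $t=g(z)(w+c)-c$, so it contains $A$. It therefore also contains
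$$1/g(s)=a_1(w+c)+a_2.$$
By (\ref{denom}), it contains $u$ and $v$. \qed\\

Let $J$ be the Jacobian of $F$, and let $\mathfrak m$ be the maximal ideal of the ring of holomorphic germs at $x_0$. The function $h\circ F$ vanishes wherever $J$ does. So its power $\delta=(h\circ F)^k$ lies in $\mathfrak mJ^2$ for large $k$, and this ideal does not depend on the coordinates. Apply Claim \ref{poly} to this $\delta$. In the coordinates $\zeta=(z,w)$, the map $P=(P_1,P_2)$ has the form
$$P(\zeta)=F(\zeta)+J(\zeta)^2\eta(\zeta),\qquad \eta(0)=0.$$

We finish by the argument of Tougeron's implicit function theorem \cite{To}. Let $F'$ be the Jacobian matrix of $F$ and $H$ its adjugate, so that $F'H=J\cdot\mathrm{Id}$. For $\xi\in\mathbb C^2$, Taylor's formula gives
$$F(\zeta+J\xi)=F(\zeta)+JF'\xi+J^2Q(\zeta,\xi),$$
where $Q$ is holomorphic and has order at least two in $\xi$. By the implicit function theorem, the equation
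$$\xi=H(\zeta)\bigl(\eta(\zeta)-Q(\zeta,\xi)\bigr)$$
has a holomorphic solution $\xi(\zeta)$ with $\xi(0)=0$. For this solution $F'\xi=J(\eta-Q)$, and hence
$$F\bigl(\zeta+J(\zeta)\xi(\zeta)\bigr)=P(\zeta).$$
Both $J$ and $\xi$ vanish at the origin, so $\zeta\mapsto\zeta+J\xi$ is a coordinate change. Thus $F$ is equivalent to $P$.

Finally, every curve germ is isomorphic to a polynomial one, by finite determinacy. So every germ of cover is equivalent to a polynomial germ over $\mathbb C$. If $F$ is rigid, then by Theorem \ref{main1} and Proposition \ref{curves} its branch curve is isomorphic either to a standard $ADE$ curve or to a curve $h_0+M=0$ from Table 1. These have integer coefficients, so we can take $\Bbbk=\overline{\mathbb Q}$.

\end{document}
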